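\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\sez}{\sigma\downarrow 0}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Breaking a Lennard-Jones chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
A chain of Brownian particles, joined by $N\ge3$ bonds of Lennard-Jones type, is stretched at speed $\ve$ under noise of intensity $\si$. We find the joint limit law, as $\ve,\si\to0$, of the bond that breaks and of the length at which it does so. If $\ve\gg\si^{4/3}$, the pulled bond breaks. If $\ve$ is of order $\si^{4/3}$, the break is described by the explosion of a universal quadratic SDE. If $\ve\ll\si^{4/3}$, down to exponentially small speeds, the breaking length has Gumbel fluctuations and the broken bond has an explicit law that is largest in the middle of the chain. For subexponential speeds this law does not depend on the potential. We also prove that the break does not heal or move for an exponentially long time.
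}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60J70, 60H10, 60K35}
\end{quote}

\section{Introduction}

A chain of molecular bonds that is stretched steadily will sooner or later fail. Even if the bonds are identical, only one of them gives way, and thermal noise affects both the choice of this bond and the length that the chain attains. Our aim is to determine the joint law of these two quantities for realistic bonds.

The standard model is the system
\begin{equation}\label{chain}
\dd x_j=\big(U'(x_{j+1}-x_j)-U'(x_j-x_{j-1})\big)\,\dd t+\si\,\dd W_j,\qquad 1\le j\le N-1,
\end{equation}
in which $U$ is the energy of a bond and the $W_j$ are independent Brownian motions. The particle $x_0$ rests at the origin, while $x_N$ moves outwards at speed $\ve$.

The rigorous study of \eqref{chain} was begun by Allman and Betz \cite{AB}. They took two bonds with a strictly convex potential, and declared a bond broken once it reaches a prescribed length. Up to logarithmic factors, they showed that the pulled bond breaks if $\ve\gg\si$, and that both bonds are equally likely to break if $\ve\ll\si$. Aurzada, Betz and Lifshits treated every $N$, first for quadratic $U$ \cite{ABL1} and then, at intermediate speeds, for strictly convex $U$ \cite{ABL2}. They obtained Gumbel fluctuations of the break time, and confirmed Lee's prediction \cite{Lee} that under slow stretching the law of the broken bond is proportional to $(\frac12,1,\dots,1,\frac12)$.

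A real bond has no prescribed breaking length. Its potential turns from convex to concave at some point $r$, and the chain fails because the evenly stretched state loses its stability there. The only rigorous work on this situation that we know of is by Allman, Betz and Hairer \cite{ABH}. They considered $N=2$, replaced \eqref{chain} by a one-dimensional pitchfork equation, and located the threshold between fast and slow stretching at $\ve=\si^{4/3}$, again up to logarithms. Two problems are left open in \cite{ABL1,ABL2}. The first is to treat longer chains. The second is to decide when such a chain should be called broken, since a bond that has passed $r$ may contract again.

The physics literature has formal results for longer chains. Sain, Dias and Grant \cite{SDG} and Ghosh et al.\ \cite{GDRMV} applied Kramers--Langer theory at constant strain and constant force, respectively. They found that the rupture rate is governed by a collective unstable mode, and \cite{GDRMV} studies how this mode feels the ends of the chain. Fugmann and Sokolov \cite{FS} considered a growing force and obtained a correction to the rupture force that scales like a logarithm to the power $2/3$.

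Theorem \ref{main} below solves both problems for every $N\ge3$, for the system \eqref{chain} itself and with no gap between the regimes. The mechanism is not that of \cite{ABH}. At length $Nr$ all $N-1$ eigenvalues of the Hessian vanish together, and the quadratic terms of the force, which cancel when $N=2$, make the break abrupt. If $\ve$ is at least of order $\si^{4/3}$, the break is the explosion of an $(N-1)$-dimensional quadratic SDE, and we show that this explosion almost surely tears exactly one bond. If $\ve\ll\si^{4/3}$, the chain breaks earlier, by crossing one of $N$ saddles of equal height. The resulting law is explicit and differs from the one for convex bonds. It increases strictly towards the middle, and for large $N$ an end bond has $3/8$ of the weight of a central one, unless $\ve$ is exponentially small. We keep $N$ fixed throughout, and we require $\ve\ge\e{-C/\si^2}$ for $C$ below an explicit constant.

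Several ideas in the proof have precedents. The deterministic chain is a semidiscrete equation of Perona--Malik type, and for such equations the persistence of the convex phase is well known, see \cite{GG}. To exclude multiple explosions we use the sign change that makes a tridiagonal system cooperative, cf.\ \cite{Sm}, and Hirsch's observation \cite{Hi} that unordered sets are null. For a fixed potential, Eyring--Kramers rates are established in \cite{BEGK,LMS,LLN}, among others. Our potential moves and degenerates, so we derive the estimate we need directly. It uses a test function across the saddle, as in \cite{BEGK,LMS}, and the linearisation at an unstable point, as in \cite{Ki,Ba}.

\section{The model and main result}

Let $N\ge3$. We make the following assumptions on $U$.
\begin{itemize}
\item[(U0)] Either $U\in C^3((0,\infty))$ with $U(0+)=\infty$, or $U\in C^3(\R)$.
\item[(U1)] There are $0<a<r$ such that $U'(a)=0$ and $U''(y)>0$ for $y<r$.
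\item[(U2)] $U''(y)\le0\le U'(y)$ for $y\ge r$.
\item[(U3)] $\kappa:=-U'''(r)/2>0$.
\end{itemize}
The Lennard-Jones and Morse potentials are examples. We solve \eqref{chain} with $x_j(0)=ja$, $x_0\equiv0$ and $x_N(t)=L_t:=Na+\ve t$, and write $y_j=x_j-x_{j-1}$ for the bond lengths. Lemma \ref{lem:short} will show that the singularity at $0$ plays no role. For $b>r$, let
\[
\tau=\inf\{t\ge0:\max_jy_j(t)=b\},
\]
and let $J$ be the (smallest) index with $y_J(\tau)=b$. The limit laws will not depend on $b$.

Fast and critical stretching are described by a limit equation. Define $G:\R^{N-1}\to\R^N$ by $(Gx)_j=x_j-x_{j-1}$, with the convention $x_0=x_N=0$. Then $K=GG^T$ is given by $(Kf)_j=\sum_{|l-j|=1}(f_j-f_l)$. Functions act on vectors componentwise, $\one=(1,\dots,1)$ and $e_N=(0,\dots,0,1)$. For $\nu\ge0$ and a two-sided Brownian motion $W$ in $\R^{N-1}$, consider
\begin{equation}\label{limit}
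\dd u=(Ku^2+e_N)\,\dd s+\nu\,G\,\dd W,\qquad \lim_{s\to-\infty}\Big(u(s)-\frac sN\one\Big)=0.
\end{equation}
By Proposition \ref{prop:blow}, the solution explodes at a finite time $T_\nu$. One coordinate, with index $J_\nu$, then tends to $+\infty$, and all others tend to $-\infty$.

Slow stretching is described by the equilibria with one long bond. For $q>r$, let $p=p(q)\in[a,r)$ solve $U'(p)=U'(q)$, and put
\begin{gather*}
\ell(q)=q+(N-1)p,\qquad m=\ell(q)/N,\qquad \rho(q)=-U''(q)/U''(p),\\
h(q)=U(q)+(N-1)U(p)-NU(m),\qquad g(q)=U'(m)-U'(q).
\end{gather*}
Then $\ell'=1-(N-1)\rho$ and $\rho(r+)=1$. So $\ell$ decreases from the value $Nr$ up to the first zero $q_*\in(r,\infty)$ of $\ell'$. For $\rho>1/(N-1)$ and $1\le i\le N$, the equation
\begin{equation}\label{alpha}
\tanh\big((i-\tfrac12)\alpha\big)+\tanh\big((N-i+\tfrac12)\alpha\big)=2\Big(1+\frac1\rho\Big)\tanh\frac\alpha2
\end{equation}
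has a unique root $\alpha_i>0$ (see the proof of Lemma \ref{lem:land}). Set
\[
\lambda_i(\rho)=4\sinh^2\frac{\alpha_i}2,\qquad \pi_i(\rho)=\frac{\lambda_i(\rho)}{\sum_j\lambda_j(\rho)},
\]
and, for $r<q<q_*$,
\[
k(q)=\frac{U''(p)}{2\pi}\sum_j\lambda_j(\rho)\left(\frac N{(N-1)\rho-1}\right)^{1/2}\left(\frac{U''(m)}{U''(p)}\right)^{(N-1)/2}\e{-2h(q)/\si^2}.
\]
The notation $f_1\ll f_2$ stands for $f_1/f_2\to0$ as $\sez$.

\begin{theorem}\label{main}
Fix $b\in(r,q_*)$, and let $\ve=\ve(\si)\to0$ as $\sez$.
\begin{enumerate}
\item (Fast stretching) If $\si^{4/3}\ll\ve$, then $\Prob\{J=N\}\to1$, and $\sqrt{\kappa/\ve}\,(L_\tau-Nr)$ converges in probability to the constant $T_0$.
\item (Critical stretching) If $\kappa^{1/4}\si\ve^{-3/4}\to\nu\in(0,\infty)$, then
\[
\big(\sqrt{\kappa/\ve}\,(L_\tau-Nr),\,J\big)\to(T_\nu,J_\nu)
\]
in distribution, and $\Prob\{J_\nu=i\}>0$ for every $i$.
\item (Slow stretching) Let $\ve\ll\si^{4/3}$ and $\limsup\si^2|\ln\ve|<2h(b)$. For small $\si$, the equation $\si^2k(q)=2\ve g(q)$ has a solution $q_\si\in(r,b)$. Any such solution satisfies $2h(q_\si)\sim\si^2\ln(\si^{4/3}/\ve)$, and for all $i$ and all $z\in\R$,
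\[
\Prob\Big\{J=i,\ \frac{2g(q_\si)}{\si^2}\big(L_\tau-\ell(q_\si)\big)>z\Big\}-\pi_i(\rho(q_\si))\exp\{-\e z\}\to0 .
\]
\item (No healing) There is $c_*>0$ such that if $\ve\ge\e{-c_*/\si^2}$, then
\[
\Prob\Big\{y_J(t)>r>\max_{j\ne J}y_j(t)\text{ for all }t\in[\tau,\tau+\e{2c_*/\si^2}]\Big\}\to1 .
\]
\end{enumerate}
\end{theorem}

\begin{itemize}
\item If $\si^2|\ln\ve|\to0$ in (3), then $q_\si\to r$. Hence $\Prob\{J=i\}\to\pi_i(1)$ for every admissible $U$. Moreover, by \eqref{orders} below, in probability
\[
Nr-L_\tau\sim\left(\frac{3N^2(N-2)^2}{8\kappa(N-1)}\,\si^2\ln\frac{\si^{4/3}}\ve\right)^{1/3}.
\]
\item Since $\tanh$ is concave on $(0,\infty)$, $\pi_i$ increases strictly as $i$ moves towards the middle. For $N=3$ the weights $\lambda_i(1)$ are $\sqrt2-1$, $1$, $\sqrt2-1$. As $N\to\infty$ they tend to $1/2$ at the ends and to $4/3$ in the bulk.
\item During the interval in (4) the total length grows without bound, and $y_J\ge L_t-(N-1)r$. So the bond $J$ takes up all further strain, and it is also the first to reach any fixed length larger than $b$.
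\item As $b$ may be close to $q_*$, part (3) reaches all speeds with $\limsup\si^2|\ln\ve|<2h(q_*)$. We make no claim about slower stretching.
\end{itemize}

In particular, every fixed threshold beyond the inflection point selects the same bond when $\ve$ is not exponentially small. This is the sense in which the break is well defined.

\section{Proof}

\subsection{An alternative formulation}
Constants $c,C>0$ do not depend on $\si$ or $\ve$ and may change from line to line. We write $f_1\asymp f_2$ if $c\le f_1/f_2\le C$. In terms of bond lengths, \eqref{chain} reads
\begin{equation}\label{bonds}
\dd y=\big(-KU'(y)+\ve e_N\big)\,\dd t+\si G\,\dd W .
\end{equation}
We first dispose of very short bonds.

\begin{lemma}\label{lem:short}
For every $M>0$ there is $y_-<a$ in the domain of $U$ such that, with probability tending to one, $\min_jy_j(t)>y_-$ for all $t\le\e{M/\si^2}$.
\end{lemma}

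\begin{proof}
Let $\Lambda=\sum_j(U(y_j\wedge a)-U(a))$ and $f=U'(y)\wedge0$. Truncation is monotone and $1$-Lipschitz, so $G^Tf\cdot G^TU'(y)\ge|G^Tf|^2$. Also $\ve f_N\le0$. On $\{\Lambda\le M+2\}$, the drift of $\e{\Lambda/\si^2}$ is therefore at most $\e{\Lambda/\si^2}(C-|G^Tf|^2/2\si^2)$. Some $f_j$ vanishes because $L_t\ge Na$, and hence $|G^Tf|\ge c$ when $\Lambda\ge1$. So for small $\si$ the drift is at most $C\e{1/\si^2}$. It follows that $\Lambda$ reaches $M+2$ before time $t$ with probability at most $(1+Ct\e{1/\si^2})\e{-(M+2)/\si^2}$.
\end{proof}

Since $\tau\le N(b-a)/\ve$, the theorem only concerns times up to some $\e{M/\si^2}$. We may thus alter $U$ below $y_-$, and assume from now on that $U\in C^3(\R)$ satisfies (U1)--(U3) and that $U'$ has linear growth.

Next we magnify the neighbourhood of the inflection point. For $\delta>0$ put
\[
u=\frac{y-r\one}\delta,\qquad F_\delta(u)=\frac{U'(r)-U'(r+\delta u)}{\kappa\delta^2},\qquad \hat\ve=\frac\ve{\kappa\delta^2},\qquad \nu^2=\frac{\si^2}{\kappa\delta^3},
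\]
and use the time $s=\kappa\delta(t-N(r-a)/\ve)$. Then $S:=\sum_ju_j=\hat\ve s$. Write $u=GX+Se_N$. With a new Brownian motion $W$, equation \eqref{bonds} becomes
\begin{equation}\label{scaled}
\dd X=-\nabla V_\delta(X,S)\,\dd s+\nu\,\dd W,\qquad V_\delta(x,S)=-\sum_j\int_0^{(Gx+Se_N)_j}F_\delta .
\end{equation}
With $F_0(u)=u^2$, the potential $V_\delta$ depends continuously on $\delta\ge0$ in $C^3_{\rm loc}$. Note that $h'=-g\ell'$. Taylor expansion at $r$ gives, for $q=r+\delta$ and $\delta\downarrow0$,
\begin{equation}\label{orders}
Nr-\ell\sim(N-2)\delta,\qquad g\sim\frac{4\kappa(N-1)}{N^2}\delta^2,\qquad h\sim\frac{4\kappa(N-1)(N-2)}{3N^2}\delta^3 .
\end{equation}
Hence, on all of $(r,b]$, we have $-\ell'\asymp1$, $g\asymp h'\asymp\delta^2$, $h\asymp\delta^3$ and $k\asymp\delta\,\e{-2h/\si^2}$.

For $0<\delta\le b-r$ and $q=r+\delta$, let $S_\delta=(\ell(q)-Nr)/\delta$ and $p_\delta=(p(q)-r)/\delta$. These extend continuously by $S_0=-(N-2)$ and $p_0=-1$.

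\begin{lemma}\label{lem:land}
Let $0\le\delta\le b-r$, $V=V_\delta(\cdot,S_\delta)$ and $u=Gx+S_\delta e_N$. Let $Q$ be the compact simplex $\{x:\max_ju_j\le1\}$.
\begin{enumerate}
\item The critical points of $V$ in $Q$ are the point $x^0$ at which all $u_j$ agree, and the points $x^i$, $1\le i\le N$, at which $u_i=1$ and $u_j=p_\delta$ for $j\ne i$. All are non-degenerate. The point $x^0$ is the unique minimiser of $V$ on $Q$, and $x^i$ is the unique minimiser on the face $\{u_i=1\}$.
\item For $i\ge1$, $\nabla^2V(x^i)$ is positive definite along that face and has one negative eigenvalue $-\mu_i$. Its unit eigenvector $n^i$ can be chosen so that $(Gn^i)_i>0>(Gn^i)_j$ for $j\ne i$. If $\delta>0$, then
\begin{equation}\label{rate}
\frac{\mu_i}{2\pi}\left(\frac{\det\nabla^2V(x^0)}{|\det\nabla^2V(x^i)|}\right)^{1/2}\e{-2(V(x^i)-V(x^0))/\nu^2}=\frac{\pi_i(\rho(q))\,k(q)}{\kappa\delta}.
\end{equation}
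\end{enumerate}
\end{lemma}

\begin{proof}
We work in the original variables, where the energy is $\sum_jU(y_j)=\kappa\delta^3V+\text{const}$. The case $\delta=0$ is the same argument with $U(y)=-y^3/3$, $r=0$ and $q=1$.

(1) At a critical point all $U'(y_j)$ agree. If no bond exceeds $r$, all bonds are equal. Otherwise one of them has length $q'\in(r,q]$, and the others have length $q'$ or $p(q')$. The total length is then at least $\ell(q')\ge\ell(q)$, and it equals $\ell(q)$ only at the points $x^i$. The function $U(y)-U'(p)y$ has its unique minimum over $(-\infty,q]$ at $p$, which gives the claim about the faces. As $h(q)>0$, the minimum over $Q$ is interior. Finally,
\[
\det(G^T\diag(d)G)=\sum_j\prod_{l\ne j}d_l .
\]
The Hessian determinants are thus $NU''(m)^{N-1}>0$ and $-((N-1)\rho-1)U''(p)^{N-1}<0$.

(2) The Hessian is $U''(p)G^T\diag(d)G$, with $d_i=-\rho$ and $d_j=1$ otherwise. It is positive definite along the face, so exactly one eigenvalue is negative. For $\alpha>0$ and $\lambda=4\sinh^2(\alpha/2)$, put
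\[
\psi_j=\frac{\cosh((j-\frac12)\alpha)}{\cosh((i-\frac12)\alpha)}\quad(j\le i),\qquad \psi_j=\frac{\cosh((N-j+\frac12)\alpha)}{\cosh((N-i+\frac12)\alpha)}\quad(j\ge i),
\]
and $w_j=-\psi_j/d_j$. Then $(K\diag(d)w)_j=-\lambda w_j$ for $j\ne i$. We have
\[
2\sum_{j<i}\psi_j=\tanh((i-\tfrac12)\alpha)\coth(\alpha/2)-1,
\]
and likewise for $j>i$. So \eqref{alpha} says that $\sum_jw_j=0$. In that case $w$ lies in the range of $G$, and the $i$-th equation holds as well, since both sides sum to zero. Thus each positive root of \eqref{alpha} yields the eigenvalue $-\lambda U''(p)$, with an eigenvector of the stated signs. In particular there is at most one root. There is at least one, because the left side of \eqref{alpha} minus the right side has slope $N-1-1/\rho>0$ at $0$ and limit $-2/\rho$ at infinity. Inserting the eigenvalue and the determinants gives \eqref{rate}.
\end{proof}

We will often use the following consequence of Gronwall's lemma. If the drift converges locally uniformly and the noise vanishes, then the process \emph{follows the limiting flow}: on bounded time intervals its distance from that flow tends to zero in probability, uniformly over compact sets of starting points.

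\subsection{Before and after the break}
The two lemmas of this subsection are used in all regimes. The first keeps the chain near the evenly stretched state while the barrier is high.

For $L\in[Na,Nr)$, define $q_L\in(r,b]$ by $\ell(q_L)=L$ if $L\ge\ell(b)$, and by $q_L=b$ otherwise. Put $\delta_L=q_L-r$ and $h_L=h(q_L)$, so that $Nr-L\asymp\delta_L$. For configurations with $\sum_jy_j=L$, let
\[
E(y)=\sum_jU(y_j)-NU(L/N),\qquad \caW_L(\theta)=\{y:\max_jy_j\le q_L,\ E(y)<\theta h_L\}.
\]
We have $E\ge h_L$ whenever $\max_jy_j=q_L$. For $L\ge\ell(b)$ this is Lemma \ref{lem:land}. For $L<\ell(b)$, the same argument shows that the minimum over a face is $U(b)+(N-1)U(\frac{L-b}{N-1})-NU(L/N)$, which decreases in $L$.

For $\theta<1$, the closure of $\caW_L(\theta)$ contains just one critical point, and it is a non-degenerate minimum. The family $V_\delta(\cdot,S_\delta)$, $0\le\delta\le b-r$, is compact, and so is the interval $[Na,\ell(b)]$. Hence, uniformly in $L$,
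\begin{equation}\label{PL}
c\,\delta_L\Big|y-\frac LN\one\Big|^2\le E(y)\le\frac C{\delta_L}|G^TU'(y)|^2\qquad\text{on }\caW_L(\theta).
\end{equation}

\begin{lemma}\label{lem:before}
Let $0<\theta'<\theta<1$. There is $C$ such that, for $C\max(\ve^{1/2},\si^{2/3})\le\delta_*<b-r$, the probability that $y(t)\notin\caW_{L_t}(\theta)$ at some time before $\delta_{L_t}$ has dropped to $\delta_*$ is at most
\[
C\int_{\delta_*}^{b-r}\Big(\frac\delta\ve+\frac{\delta^2}{\si^2}\Big)\e{-2\theta'h(r+\delta)/\si^2}\,\dd\delta+C\Big(\frac1\ve+\frac1{\si^2}\Big)\e{-2\theta'h(b)/\si^2}.
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,\theta)$ with $(1-\eta)(\theta-\eta)\ge\theta'$, and let
\[
Z=\exp\{2(1-\eta)(E-\theta h_L)/\si^2\}.
\]
The chain can leave $\caW_L(\theta)$ only when $Z=1$. Until then $|y_j-r|\le C\delta_L$, so that $|U''(y_j)|\le C\delta_L$ and $|U'(y_N)-U'(L/N)|\le C\delta_L^2$. Also $|\dd h_L/\dd L|\le C\delta_L^2$. By It\^o's formula, the drift of $Z$ is at most
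\[
\frac{2(1-\eta)}{\si^2}\,Z\,\Big(-\eta|G^TU'(y)|^2+C\ve\delta_L^2+C\si^2\delta_L\Big).
\]
By \eqref{PL}, this is positive only if $E\le C(\ve\delta_L+\si^2)$. The lower bound on $\delta_*$ makes the last quantity at most $\eta h_L$. So the drift never exceeds $C(\delta_L+\ve\delta_L^2/\si^2)\e{-2\theta'h_L/\si^2}$. Now apply optional stopping, using $Z_0\le\e{-2\theta'h(b)/\si^2}$ and $\dd t=\dd L/\ve$.
\end{proof}

The second lemma describes a trap. Once all bonds but one are sufficiently far below $r$, the remaining bond breaks and stays broken.

\begin{lemma}\label{lem:after}
For each $\theta\in(0,1)$ there are $c,C,d_0>0$ with the following property. Let $C\ve^{1/2}\le d\le d_0$, and suppose that at a stopping time $t_0$,
\[
y_j\le r-d\quad\text{for all }j\ne i,\qquad L_{t_0}\ge Nr-\theta(N-2)d .
\]
\begin{enumerate}
\item With conditional probability at least $1-C\e{-cd^3/\si^2}$, we have $y_i>r>\max_{j\ne i}y_j$ throughout $[t_0,t_0+\e{c/\si^2}]$.
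\item Suppose also that $t_0\le\tau$ and $L_{t_0}=Nr+o(1)$ as $\sez$. Then $J=i$ and $\tau\le t_0+C/d$, with conditional probability at least $1-C\e{-cd^3/\si^2}-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d^3\ge\si^2$, since otherwise the claims are empty for large $C$.

(1) Let $v=y-r\one$ and $F(v)=U'(r)-U'(r+v)$, so that $v$ has drift $KF(v)+\ve e_N$. The function $F$ is decreasing for $v<0$ and non-decreasing for $v>0$, and $F(v)\sim\kappa v^2$ as $v\to0$. Let $\psi\ge0$ solve $\psi_i=0$ and $(K\psi)_j=1$ for $j\ne i$. Put $w_j=(1-\eta\psi_j)^{1/2}$, so that $w_i=1$ and $(Kw^2)_j=-\eta$ for $j\ne i$. Since $N\ge3$, we can fix $\eta\in(0,\frac12)$ such that all $w_j\ge\frac12$ and
\[
\sum_{j\ne i}w_j\ge1+\frac{\theta(N-2)}{1-\eta}.
\]
Set $c_1=\kappa\eta/8$. Define $\beta(t)$ by $\beta(t_0)=(1-\eta)d$ and $\beta'=c_1\beta^2$ until $\beta$ reaches $d_0$, and keep it constant afterwards. For $j\ne i$ let $Z_j=v_j+w_j\beta$. Then $Z_j(t_0)\le-\eta\beta(t_0)$.

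As long as all $Z_j\le0$,
\[
v_i=L_t-Nr-\sum_{j\ne i}v_j\ge-\theta(N-2)d+\beta\sum_{j\ne i}w_j\ge\beta .
\]
Therefore $F(v_l)\ge\kappa\beta^2(w_l^2-\eta/20)$ for every $l$, including $l=i$, provided $d_0$ is small. Let $\eta_1=\eta/40$. If in addition $Z_j\ge-\eta_1\beta$, then $F(v_j)\le\kappa\beta^2(w_j^2+\eta/10)$, and so $(KF(v))_j\le-\kappa\eta\beta^2/2$. The lower bound on $d$ ensures $\ve\le c_1\beta^2$. In this situation, $Z_j$ thus has drift at most $-c_1\beta^2$.

Suppose that $Z_j$ is the first of these processes to reach $0$, and does so at time $t$. Let $t'<t$ be the last time at which $Z_j=-\eta_1\beta$. Then
\begin{equation}\label{incr}
\si\big((GW)_j(t)-(GW)_j(t')\big)\ge\eta_1\beta(t')+c_1\beta(t')^2(t-t').
\end{equation}
Divide time at the points $t^{(0)}=t_0$ and $t^{(n+1)}=t^{(n)}+1/\beta_n$, where $\beta_n=\beta(t^{(n)})$. By Brownian scaling, the probability that \eqref{incr} holds for some $t'\in[t^{(n)},t^{(n+1)}]$ and some $t>t'$ is at most $C\e{-c_2\beta_n^3/\si^2}$. Since $\beta_n\ge\min((1+c_1)^nd/2,d_0)$, the sum over the intervals that meet $[t_0,t_0+\e{c/\si^2}]$ is at most $C\e{-cd^3/\si^2}$ if $c$ is small. This proves (1). On the same event, $y_j\le r-d_0/2$ for $j\ne i$ from time $t_0+C/d$ onwards.

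(2) Fix $b'\in(b,q_*)$, and consider the compact set
\[
\Big\{y:\ \sum_jy_j=Nr,\quad y_i\le b',\quad y_j\le r-d_0/4\text{ for }j\ne i\Big\}.
\]
It contains no equilibrium, because $\ell<Nr$ on $(r,q_*)$. So the gradient flow $y'=-KU'(y)$ leaves it within a bounded time. If $\tau>t_0+C/d$, then at time $t_0+C/d$ the chain is within $o(1)$ of this set, since $\ve/d\to0$. It then follows the flow. By the last sentence of the proof of (1), the exit must take place through $y_i=b'$.
\end{proof}

\subsection{Fast and critical stretching}
The main task here is to exclude that \eqref{limit} tears several bonds at once. We show that two solutions which do so in the same way cannot be ordered, for a suitable partial order. This confines such solutions to a null set.

\begin{proposition}\label{prop:blow}
For each $\nu\ge0$, equation \eqref{limit} almost surely has a unique maximal solution, and this solution is adapted. Its lifetime $T=T_\nu$ is finite, and $|u(s)|\to\infty$ as $s\uparrow T$. There is an index $J_\nu$ such that
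\[
\limsup_{s\uparrow T}\frac{u_j(s)}{|u(s)|}<0\qquad\text{for all }j\ne J_\nu .
\]
Moreover, $J_0=N$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on the path.

\smallskip\noindent
{\it Step 1: construction.} We have $\sum_ju_j=s$, so we can write $u=\frac sN\one+Gz$. Let $\chi_j=j/N$ and $\Phi(s,t)=\exp\{(s^2-t^2)G^TG/N\}$. Near $-\infty$, \eqref{limit} is equivalent to
\[
z(s)=\int_{-\infty}^s\Phi(s,t)\,(\nu\,\dd W_t-\chi\,\dd t)+\int_{-\infty}^s\Phi(s,t)\,G^T(Gz(t))^2\,\dd t,\qquad z(-\infty)=0 .
\]
Here $\int_{-\infty}^s\|\Phi(s,t)\|\,\dd t\le C/|s|$. The first integral tends to zero almost surely as $s\to-\infty$. To see this, integrate by parts and use $|W_s-W_t|\le C(|s-t|^{1/3}+|s-t|)\ln|t|$ for $t<s<-2$. The contraction principle now gives a unique solution near $-\infty$, and it depends only on past increments of $W$. Continue it up to its lifetime $T\le\infty$. Then $|u|\to\infty$ as $s\uparrow T$; if $T=\infty$, this follows from $\sum_ju_j=s$.

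\smallskip\noindent
{\it Step 2: the signs settle.} We claim that there are $I\subset\{1,\dots,N\}$ and $c>0$ such that, for $s$ close to $T$,
\begin{equation}\label{signs}
u_j\ge c|u|\quad(j\in I),\qquad u_j\le-c|u|\quad(j\notin I).
\end{equation}
Let $\phi_t$ be the flow of $v'=Kv^2$. Fix $t_0>0$ such that $\frac12\le|\phi_t(v)|\le2$ for $|v|=1$ and $t\le t_0$. Suppose $|v|=1$ and $v_j\le0$. The equation $v_j'=K_{jj}v_j^2-\sum_{|l-j|=1}v_l^2$ shows that $\phi_t(v)_j\le0$. Equality at some $t>0$ would force this coordinate and its neighbours to vanish on $[0,t]$, and then inductively all coordinates. So the inequality is strict.

By compactness, there are $c_1,c_2>0$ such that for unit vectors $v$,
\begin{align*}
v_j\le c_1\quad&\Longrightarrow\quad\phi_{t_0}(v)_j\le-2c_1|\phi_{t_0}(v)|,\\
v_j\le-c_1\quad&\Longrightarrow\quad\phi_t(v)_j\le-2c_2|\phi_t(v)|\quad\text{for all }t\le t_0 .
\end{align*}
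Let $R=|u(s)|$. The function $t\mapsto u(s+t/R)/R$ solves the integral equation of $\phi$ on $[0,t_0]$, up to a forcing term that tends to zero uniformly as $s\uparrow T$. If $T=\infty$, this uses $R\ge s/\sqrt N$ and $W_s=o(s)$. Hence that function differs from $\phi_t(u(s)/R)$ by $o(1)$. By iteration, if $u_j\le c_1|u|$ at one sufficiently late time, then $u_j\le-c_2|u|$ for all $s$ close to $T$. This proves \eqref{signs}.

The set $I$ is not empty, since $\sum_ju_j=s$ does not tend to $-\infty$. If $\nu=0$, then $u_j'\le2u_j^2$ for $j<N$. These coordinates therefore stay negative, and $I=\{N\}$.

If $I=\{i\}$, then $T<\infty$. Otherwise, for large $s$ and every $l\ne i$, we would have $u_i=s+\sum_{j\ne i}|u_j|\ge|u_l|+c|u|$, because $N\ge3$. Then $Y=u_i-\nu(GW)_i\sim u_i$ would satisfy $Y'\ge cY^2$ and explode. It remains to show that $|I|\ge2$ has probability zero when $\nu>0$.

\smallskip\noindent
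{\it Step 3: countably many directions of explosion.} Suppose $T<\infty$. We now define $z$ by $u=G(z+\nu W)+se_N$, and put $P(z)=\frac13\sum_j(Gz)_j^3$. Near $T$ we have $z'=\nabla P(z)+O(|z|)$. Let $\hat z=z/|z|$, and let $\nabla_{\rm t}$ denote the gradient on the unit sphere. Then
\begin{equation}\label{polar}
\hat z'=|z|\nabla_{\rm t}P(\hat z)+O(1),\qquad(\ln|z|)'=3P(\hat z)|z|+O(1).
\end{equation}
The second equation gives $\int^T|z|=\infty$. The first gives $P(\hat z)'=|z||\nabla_{\rm t}P|^2+O(1)$. So $P(\hat z)$ has a limit $P_*$, and $\int^T|z||\nabla_{\rm t}P|^2<\infty$. In the time variable $\int|z|$, the function $\nabla_{\rm t}P(\hat z)$ is Lipschitz and square integrable, and so it tends to zero. Also $P_*\ge0$, because $|z|\to\infty$. The limit points of $\hat z$ thus form a connected set, and for each of them $v=G\hat z$ solves $Kv^2=3P_*v$.

We show that only countably many directions $v$ solve such an equation with $P_*\ge0$. If $P_*=0$, then $v^2$ is constant, which leaves finitely many. If $P_*>0$, rescale so that $Kv^2=v$. No $v_j$ vanishes, since otherwise its neighbours would, and then all of $v$. For any $\psi\in\R^N$, summation by parts gives
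\[
\psi\cdot K\psi-\sum_j\frac{\psi_j^2}{v_j}=\sum_{j<N}v_j^2v_{j+1}^2\Big(\frac{\psi_{j+1}}{v_{j+1}^2}-\frac{\psi_j}{v_j^2}\Big)^2\ge0 .
\]
Let $w$ solve the linearised equation $2K(vw)=w$, and take $\psi=vw$. Then $2\psi\cdot K\psi=\sum_j\psi_j^2/v_j\le\psi\cdot K\psi$. Hence $K\psi=0$ and $w=0$. The non-zero solutions of $Kv^2=v$ are therefore isolated. Consequently $\hat z$ converges to a point $z_*$ of a deterministic countable set.

\smallskip\noindent
{\it Step 4: no ordered pairs.} The \emph{type} of a solution is $(I,\infty)$ if $T=\infty$, and $(I,z_*)$ otherwise. Fix a time $s_0$, the increments of $W$ after $s_0$, and a type with $|I|\ge2$. Let $B$ be the set of values at time $s_0$, in the hyperplane $\sum_ju_j=s_0$, whose solution has this type and satisfies \eqref{signs} on all of $[s_0,T)$ for some $c>0$.

Let $i<i'$ be consecutive elements of $I$. Choose signs $\omega_1,\dots,\omega_{N-1}$ with $\omega_i=1$, such that $\omega_{j-1}\ne\omega_j$ exactly when $j\in I$. Suppose that $u$ and $\tilde u$ start in $B$, that $u-\tilde u=G\xi$, and that $\bar\xi_j:=\omega_j\xi_j>0$ for all $j$ at time $s_0$. We derive a contradiction. The noise cancels, so
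\begin{equation}\label{diff}
\xi'=G^T\diag(u+\tilde u)\,G\,\xi .
\end{equation}
The corresponding system for $\bar\xi$ is tridiagonal, with off-diagonal entries $|u_j+\tilde u_j|$. Thus $\bar\xi$ stays positive. It follows that $u_i-\tilde u_i\ge\xi_i>0$ and $u_{i'}<\tilde u_{i'}$. By \eqref{signs}, $|u|\asymp|\tilde u|$. In particular the two lifetimes agree, and $|\xi|\le C|u|$.

Suppose first that $T=\infty$, and let $\vartheta=\int_{s_0}^s|u|$ and $\Sigma=\sum_{i\le j<i'}\xi_j$. In the time $\vartheta$, the system for $\bar\xi$ has bounded coefficients, and its off-diagonal entries are bounded below. Its propagator over unit time thus has all entries between two positive constants. So all $\bar\xi_j$ are comparable once $\vartheta\ge1$. Then
\[
\Sigma'=(u_i^2-\tilde u_i^2)-(u_{i'}^2-\tilde u_{i'}^2)\ge u_i\xi_i\ge c|u|\Sigma .
\]
Hence $\vartheta'=|u|\ge c\Sigma\ge c\,\e{c\vartheta}$, and $\vartheta$ explodes in finite time. This contradicts $T=\infty$.

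Suppose now that $T<\infty$. Let $v=Gz_*$ and $A=2G^T\diag(v)G$, and let $\mu$ be the largest eigenvalue of $A$. Testing with $z_*$ gives $\mu\ge6P_*$. On the indicator vector of $\{i,\dots,i'-1\}$, the quadratic form of $A$ equals $2(v_i+v_{i'})>0$, so $\mu>0$. In either of the cases $P_*>0$ and $P_*=0$ we get $\mu>3P_*$. The matrix in \eqref{diff} is $\frac12(|z|+|\tilde z|)(A+o(1))$. By the Perron--Frobenius theorem, the matrix $(\omega_jA_{jl}\omega_l)$ has a positive eigenvector $\psi$ with eigenvalue $\mu$. Since $\bar\xi$ is positive, \eqref{diff} and \eqref{polar} give
\[
\frac{\dd}{\dd s}\ln\frac{\psi\cdot\bar\xi}{\sqrt{|z||\tilde z|}}=\frac{|z|+|\tilde z|}2\,\big(\mu-3P_*+o(1)\big).
\]
The integral of the right-hand side diverges, which contradicts $|\xi|\le C|u|$.

Thus $B$ meets each line parallel to $G\omega$ at most once, and is a Lebesgue null set. For $\nu>0$, the law of $u(s_0)$ on $\{T>s_0\}$ is absolutely continuous by Girsanov's theorem, and $u(s_0)$ is independent of the later increments of $W$. So $\Prob\{T>s_0,\ u(s_0)\in B\}=0$. Summing over rational $s_0$ and over the countably many types completes the proof.
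\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
Take $\delta=\sqrt{\ve/\kappa}$. Then $\hat\ve=1$ and $s=\sqrt{\kappa/\ve}\,(L_t-Nr)$. The noise intensity in \eqref{scaled} is $\nu_\si=\kappa^{1/4}\si\ve^{-3/4}$, which tends to some $\nu\in[0,\infty)$. Let $u^\si$ be the rescaled chain and $u$ the solution of \eqref{limit}, driven by the same $W$.

By \eqref{PL}, we can fix $\theta$ so small that $y\in\caW_L(\theta)$ implies $|u^\si-\frac sN\one|\le|s|/2N$. Apply Lemma \ref{lem:before} up to the time $s=-M_0$. Its bound is at most
\[
C\int_{cM_0}^\infty(w+w^2/\nu_\si^2)\,\e{-cw^3/\nu_\si^2}\,\dd w+o(1).
\]
So if $M_0$ is large, then with probability close to one both $u^\si$ and $u$ lie within $|s|/2N$ of $\frac sN\one$ for $s\le-M_0$. On this event write $u^\si-u=G\xi$. For fixed $M>M_0$, on $[-M,-M_0]$,
\[
\dd\xi=\big(G^T\diag(u^\si+u)G\,\xi+o(1)\big)\,\dd s+(\nu_\si-\nu)\,\dd W,
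\]
and the symmetric matrix here is at most $-c|s|$. Hence $|\xi(-M_0)|\le CM\e{-c(M^2-M_0^2)}+o(1)$. We use Gronwall's lemma after time $-M_0$, and let $\sez$, $M\to\infty$ and $M_0\to\infty$ in this order. This shows that $u^\si\to u$ in probability, locally uniformly on $(-\infty,T_\nu)$. In particular, with probability tending to one, no bond reaches $b$ before any given time $s<T_\nu$.

Let $s_R$ be the first time $s\ge-R/2$ at which $N-1$ coordinates of $u$ are at most $-2R$. By Proposition \ref{prop:blow}, almost surely $s_R<T_\nu$ for large $R$, the remaining coordinate is then $J_\nu$, and $s_R\to T_\nu$ as $R\to\infty$. Apply Lemma \ref{lem:after} at time $s_R$, with $\theta=\frac12$ and $d=R\delta$. Here $d^3/\si^2=R^3/\kappa\nu_\si^2$. We obtain that $J=J_\nu$ and that the rescaled break time lies in $[s_R,s_R+C/R]$, outside an event whose probability vanishes as $\sez$ and then $R\to\infty$. This proves the convergence.

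Finally, let $\nu>0$ and let $R$ be large. By the support theorem, there is a positive probability that $T_\nu>0$ and $u_j(0)<-2R$ for all $j\ne i$. Lemma \ref{lem:after} then gives $\Prob\{J_\nu=i\}=\lim\Prob\{J=i\}>0$.
\end{proof}

\subsection{Slow stretching}
After rescaling, the chain becomes a small-noise diffusion in a potential that moves exponentially slowly. We will compute the exit rates with the potential frozen, and then add them up over successive time intervals.

Assume the hypotheses of part (3). On $(r,b]$,
\[
\frac{\si^2k(q)}{2\ve g(q)}\asymp\frac{\si^2}{\ve(q-r)}\,\e{-2h(q)/\si^2}.
\]
This diverges as $q\downarrow r$, and at $q=b$ it tends to zero with $\si$. So $q_\si$ exists. From now on $\delta=q_\si-r$. Then $\nu^{-2}\asymp h(q_\si)/\si^2$, and
\begin{equation}\label{scales}
\hat\ve\asymp\nu^2\e{-2h(q_\si)/\si^2},\qquad\frac{\si^{4/3}}\ve\asymp\nu^{-2/3}\e{2h(q_\si)/\si^2}.
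\end{equation}
Hence $\nu\to0$ and $2h(q_\si)\sim\si^2\ln(\si^{4/3}/\ve)$. By passing to subsequences, we may assume that $\delta\to\delta_\infty\in[0,b-r)$.

Let $V$, $Q$, $x^i$, $n^i$, $\mu_i$ and $u=u(x)$ be as in Lemma \ref{lem:land} for $\delta_\infty$, and add a constant so that $V(x^0)=0$. Put
\[
\hat h=V(x^1),\qquad\gamma=\hat h/10,\qquad\xi_i(x)=n^i\cdot(x-x^i),\qquad\caT_i=\{u_j\le p_{\delta_\infty}\text{ for all }j\ne i\}.
\]
``The flow'' will mean the gradient flow of $V$. Consider the cones $\caK_i^\pm=\{|x-x^i|\le\pm(1+\eta_0)\xi_i(x)\}$. By Lemma \ref{lem:land}(2), we can choose $\eta_0>0$ and small balls $B_i$ around the saddles, with disjoint closures, so that the following hold on $\bar B_i\setminus\{x^i\}$.
\begin{itemize}
\item[(B1)] $V\ge\hat h-\gamma/4$ and $\delta_\infty\max_ju_j<b-r$. Moreover $V-\hat h\ge c|x-x^i|^2-C\xi_i^2$, and the analogous bound holds for all potentials $C^2$-close to $V$.
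\item[(B2)] $V<\hat h$ on $\caK_i^\pm$. The cone $\caK_i^-$ lies in $Q$, and $\caK_i^+$ lies in the interior of $\caT_i$, which is disjoint from $Q$.
\item[(B3)] Where $V\le\hat h$, the functions $\xi_i$ and $u_i-1$ are non-zero and have the same sign.
\end{itemize}
For (B3), note that the directions in which $\nabla^2V(x^i)$ is non-positive form two convex cones, and that neither of the two linear forms vanishes on them.

Let $\caW=Q\cap\{V\le\hat h\}$ and
\[
D=\{\max_ju_j<1+\eta,\ V<\hat h+\eta_1\},\qquad\Gamma_i=\bar D\cap\{u_i=1+\eta\},\qquad\Gamma_0=\partial D\setminus\bigcup_{i\ge1}\Gamma_i .
\]
As $\eta,\eta_1\downarrow0$, the set $\bar D$ shrinks to $\caW$ and $\Gamma_i$ shrinks to $x^i$. We fix first $\eta$ and then $\eta_1$ so small that the following hold for $i\ge1$.
\begin{itemize}
\item[(D1)] The critical points of $V$ in $\bar D$ are $x^0,\dots,x^N$, and $x^0$ is the unique minimiser. On $\bar D$ we have $\delta_\infty\max_ju_j<b-r$.
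\item[(D2)] $\Gamma_i\subset B_i\cap\{\xi_i>0\}$, and $\xi_i<0$ on $\bar D\cap\partial B_i$.
\item[(D3)] The flow carries $\Gamma_i$ into the interior of $\caT_i$ in a fixed time, without leaving $B_i$.
\end{itemize}
Here (D2) follows from (B3). For (D3), the points of $\Gamma_i$ with $V\le\hat h$ satisfy $|x-x^i|\le C\xi_i(x)$, by (B1) and (B3). The linearised flow maps this cone strictly into $\caK_i^+$ in a fixed time. For small $\eta$ the flow does the same to these points, and by compactness to all of $\Gamma_i$ once $\eta_1$ is small.

Now let $S=S(\si)$ be any numbers with $S-S_\delta\to0$. The potential $\tilde V=V_\delta(\cdot,S)$ has critical points $\tilde x^i\to x^i$. We normalise it by $\tilde V(\tilde x^0)=0$, so that $\tilde V\to V$ in $C^3_{\rm loc}$. Other objects attached to $\tilde V$ also carry a tilde. For $i\ge1$, let $k_i=k_i(S)$ be the left-hand side of \eqref{rate} for $\tilde V$. By Lemma \ref{lem:land} and scaling,
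\begin{equation}\label{ki}
k_i(S)=\frac{\pi_i(\rho(q))\,k(q)}{\kappa\delta},\qquad\text{where }\ell(q)=Nr+\delta S .
\end{equation}
Put $k_0=0$ and $\bar k=\sum_ik_i$. Both $\bar k$ and $\hat\ve$ are of the form $\exp\{-(2\hat h+o(1))/\nu^2\}$.

We write $\Prob^x$ for the law of the \emph{frozen process} $\dd X=-\nabla\tilde V(X)\,\dd s+\nu\,\dd W$ started at $x$. The \emph{true process} is the solution of \eqref{scaled}, started when the parameter equals $S$. Let $\zeta$ be the exit time from $D$. Let $A$ be the closed ball of radius $\nu^3$ around $\tilde x^0$, and let $\zeta_A$ be the hitting time of the concentric ball of half that radius. We use the time scales
\[
t_n=\e{n\gamma/\nu^2},\qquad n=1,2,3,
\]
and call a quantity \emph{negligible} if it is $O(\exp\{-\nu^{-5/2}\})$.

\begin{lemma}\label{lem:frozen}
The frozen process has the following properties as $\sez$.
\begin{enumerate}
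\item Let $\caW'=Q\cap\{V\le\hat h-\gamma/4\}$. For small $\si$, all $x\in\caW'$ and all $t\ge0$,
\[
\Prob^x\{X\text{ leaves }\caW'\text{ before time }t\}\le(1+t)\exp\{-(2\hat h-2V(x)-3\gamma/4)/\nu^2\}.
\]
\item For fixed $w\in\R^{N-1}$ and $i\ge1$, uniformly in $s\in[t_1,2t_3]$,
\[
\Prob^{\tilde x^i+\nu w}\{\zeta>s\}\to\Pi_i(n^i\cdot w),\qquad\text{where }\Pi_i(\xi)=\sqrt{\frac{\mu_i}\pi}\int_\xi^\infty\e{-\mu_it^2}\,\dd t .
\]
\item $\sup_{x\in D}\Prob^x\{\zeta\wedge\zeta_A>t_1\}$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\theta<1$ close to $1$. On $\caW'$, the drift of $\exp\{2\theta\tilde V(X)/\nu^2\}$ is positive only where $|\nabla\tilde V|\le C\nu$. There $\tilde V\le C\nu^2$, so the drift is bounded above by a constant. Since $\caW'$ does not meet $\partial Q$, the exit occurs at $V=\hat h-\gamma/4$, and optional stopping gives the claim.

(2) On bounded time intervals, $(X-\tilde x^i)/\nu$ converges to the linear diffusion with drift matrix $-\nabla^2V(x^i)$ and unit noise. The stable coordinates of that diffusion are tight, and its unstable coordinate is
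\[
\e{\mu_is}\Big(n^i\cdot w+\int_0^s\e{-\mu_it}\,n^i\cdot\dd W_t\Big).
\]
Given $R$, at a large fixed time $X$ therefore lies in $\tilde\caK_i^-$ or in $\tilde\caK_i^+$ with $|\tilde\xi_i|\ge R\nu$. The two probabilities are arbitrarily close to $\Pi_i(n^i\cdot w)$ and $1-\Pi_i(n^i\cdot w)$.

Suppose $X$ starts in one of these cones, with $|\tilde\xi_i|=\varrho\le\varrho_1$ for a small constant $\varrho_1$. Over unit time it differs from the linearised flow by at most $C\varrho^2+C\nu\sup_{s\le1}|W_s|$. So with probability at least $1-C\e{-c\varrho^2/\nu^2}$, it stays in $D$ and ends in the same cone with $|\tilde\xi_i|\ge\e{\mu_i/2}\varrho$. Iterating, with probability at least $1-C\e{-cR^2}$ it reaches the part of that cone where $\varrho_1\le|\tilde\xi_i|\le C\varrho_1$, within time $C|\ln\nu|$.

From there it follows the flow. By (B2) we have $V<\hat h$ along the orbit, which therefore cannot cross $\partial Q$. An orbit from $\caK_i^+$ leaves $\bar D$ in bounded time, by (D1). An orbit from $\caK_i^-$ stays in $\caW$ and converges to $x^0$. In the second case, (1) shows that $X$ remains in $D$ until time $2t_3$ with probability tending to one. Now let $R\to\infty$.

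(3) By the Markov property, it suffices to show that $\Prob^x\{\zeta\wedge\zeta_A\le1/\nu\}\ge\e{-\gamma/2\nu^2}$ for all $x\in D$. Fix a small $\varrho>0$. Within a bounded time, every orbit from $\bar D$ leaves $\bar D$ or comes within $\varrho/2$ of a critical point. So we may start within $\varrho$ of a critical point.

Near $x^i$ with $i\ge1$, require $\nu W_s$ to stay within $\varrho$ of $M\varrho s\,n^i$ for $s\le1$, where $M$ is a large constant independent of $\varrho$. This has probability at least $\e{-C\varrho^2/\nu^2}$, and it puts $X$ in $\tilde\caK_i^+$ with $\tilde\xi_i\ge\varrho$. Then $X$ leaves $D$ as in (2).

Near $x^0$ the potential is uniformly convex. After time $C|\ln\nu|$, the process is thus within $C\nu$ of $\tilde x^0$ with probability at least $\frac12$. The process $(X-\tilde x^0)/\nu$ has unit noise and locally bounded drift. By Girsanov's theorem, one time unit later it lies within $\nu^2/2$ of the origin with probability at least $\nu^C$.
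\end{proof}

The next lemma says that the exit probabilities, although exponentially small, are insensitive to the starting point in $A$ and to the motion of the potential.

\begin{lemma}\label{lem:compare}
Let $x,x'\in A$, and let $\Prob'$ be the law of either the frozen or the true process started at $x'$. Uniformly in $x$, $x'$, $t\le2t_3$ and $0\le i\le N$,
\[
\Prob'\{\zeta\le t,\ X_\zeta\in\Gamma_i\}=(1+o(1))\,\Prob^x\{\zeta\le t,\ X_\zeta\in\Gamma_i\}+O(\bar kt_1).
\]
Moreover, Lemma \ref{lem:frozen}(3) also holds for the true process.
\end{lemma}

\begin{proof}
Under $\Prob'$, let $Y_s=X_s+(1-s)_+(x-x')$. Until it leaves $D$, the process $Y$ solves the frozen equation from $x$ with an additional drift. The square of this drift has integral at most $C\nu^6+C\hat\ve^2t_3^3\le C\nu^6$ over $[0,2t_3]$. Let $P$ and $P'$ be the probabilities of an event up to time $\zeta\wedge2t_3$, for the frozen process and for $Y$ respectively. Girsanov's theorem and H\"older's inequality with exponent $\nu^{-3}$ give
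\[
P'\le\e{C\nu}P^{1-\nu^3},\qquad P\le\e{C\nu}(P')^{1-\nu^3}.
\]
Hence $P'=(1+o(1))P$ up to a negligible term. The processes $X$ and $Y$ leave $D$ at the same time and place, unless $Y$ leaves $\caW'$ before time $1$. By Lemma \ref{lem:frozen}(1) and the comparison just made, this has probability $O(\bar kt_1)$. The last claim follows from the same comparison with $x=x'\in D$.
\end{proof}

\begin{proposition}\label{prop:rate}
Let $t\in\{t_2,t_3\}$ and $0\le i\le N$. For both the frozen and the true process, uniformly over starting points in $A$, the event $\{\zeta\le t,\ X_\zeta\in\Gamma_i\}$ has probability $t\,(k_i+o(\bar k))$.
\end{proposition}

\begin{proof}
We first start the frozen process from the probability measure $\mathfrak m(\dd x)=Z^{-1}\e{-2\tilde V/\nu^2}\dd x$ on $D$. By Laplace's method, $Z\sim(\pi\nu^2)^{(N-1)/2}(\det\nabla^2V(x^0))^{-1/2}$. The killed process is symmetric with respect to $\mathfrak m$. So the law of $X_s$ on $\{\zeta>s\}$ is $\Prob^x\{\zeta>s\}\,\mathfrak m(\dd x)$. Let $\caL$ be the generator. For $f$ of class $C^2$ near $\bar D$, Dynkin's formula gives
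\begin{equation}\label{dynkin}
\mathbb E^{\mathfrak m}[f(X_\zeta);\zeta\le t]=\int_0^t\!\int\Prob^x\{\zeta>s\}\,\caL f(x)\,\mathfrak m(\dd x)\,\dd s+O\Big(\int|f|\,\dd\mathfrak m\Big).
\end{equation}
Take first a fixed $f\ge0$ that equals $1$ on $\Gamma_0$ and vanishes where $V\le\hat h+\eta_1/2$. This gives $\Prob^{\mathfrak m}\{\zeta\le t,\ X_\zeta\in\Gamma_0\}=o(\bar kt)$ for $t\ge1$.

Now let $i\ge1$. Let $\varphi$ be smooth and non-decreasing, with $\varphi=0$ on $(-\infty,-1]$ and $\varphi=1$ on $[1,\infty)$. Put $f=\varphi(\tilde\xi_i/\nu)$ on $B_i$, and $f=0$ elsewhere. By (D2), for small $\nu$ the function $f$ is smooth near $\bar D$, equals $1$ on $\Gamma_i$, and vanishes on $\Gamma_j$ for $j\notin\{0,i\}$. By (B1), $\int f\,\dd\mathfrak m=O(\bar kt_1)$.

Substitute $x=\tilde x^i+\nu w$ and write $\xi=n^i\cdot w$. Then $\caL f\to\frac12\varphi''(\xi)+\mu_i\xi\varphi'(\xi)$. By (B1),
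\[
|\caL f|\,\e{-2(\tilde V(x)-\tilde V(\tilde x^i))/\nu^2}\le C(1+|w|)\,\e{-c|w|^2}.
\]
In particular $\int|\caL f|\,\dd\mathfrak m=O(\bar k)$, so the times $s\le t_1$ contribute $O(\bar kt_1)$ to \eqref{dynkin}. For $s\in[t_1,2t_3]$ we use Lemma \ref{lem:frozen}(2) and dominated convergence. The integral over the unstable direction is
\[
\int\Pi_i\,\big(\tfrac12\varphi''+\mu_i\xi\varphi'\big)\,\e{\mu_i\xi^2}\,\dd\xi=-\frac12\int\Pi_i'\,\varphi'\,\e{\mu_i\xi^2}\,\dd\xi=\frac12\sqrt{\frac{\mu_i}\pi}.
\]
The stable directions contribute $\pi^{(N-2)/2}(\mu_i/|\det\nabla^2V(x^i)|)^{1/2}$. Multiplying by $\nu^{N-1}Z^{-1}\e{-2\tilde V(\tilde x^i)/\nu^2}$, we see that the inner integral in \eqref{dynkin} is $(1+o(1))k_i$. Therefore, for $t_1\le t\le2t_3$ and $0\le i\le N$,
\begin{equation}\label{average}
\Prob^{\mathfrak m}\{\zeta\le t,\ X_\zeta\in\Gamma_i\}=t\,(k_i+o(\bar k))+O(\bar kt_1).
\end{equation}

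It remains to pass to a fixed starting point. By \eqref{average} and Lemma \ref{lem:frozen}(3), the event $\{\zeta_A\le t_1<\zeta\}$ has $\Prob^{\mathfrak m}$-probability $1-O(\bar kt_1)$. Write $\mathcal E_t=\{\zeta\le t,\ X_\zeta\in\Gamma_i\}$. The strong Markov property at $\zeta_A$ gives
\[
\Prob^{\mathfrak m}(\mathcal E_t)\le\sup_{x\in A}\Prob^x(\mathcal E_t)+O(\bar kt_1),\qquad\Prob^{\mathfrak m}(\mathcal E_{t+t_1})\ge(1-o(1))\inf_{x\in A}\Prob^x(\mathcal E_t).
\]
Since $t_1\ll t$, the claim follows from \eqref{average} and Lemma \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (3) and (4)]
We first exclude an early break. Fix a small $\eta'>0$ and apply Lemma \ref{lem:before} with $\delta_*=(1+\eta')\delta$. Since $h'(q)\asymp(q-r)^2$, we have $h(r+\delta_*)\ge(1+c\eta')h(q_\si)$. By \eqref{scales}, the integral in the lemma is at most
\[
C\Big(\frac{\si^2}{\ve\delta}+1\Big)\e{-2\theta'h(r+\delta_*)/\si^2}\le C\exp\Big\{\frac{2h(q_\si)}{\si^2}\big(1-\theta'(1+c\eta')\big)\Big\}.
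\]
This tends to zero if $\theta'$ is close to $1$. So does the second term in the lemma, by the assumption on $\si^2|\ln\ve|$. As $\eta'$ is arbitrary, there is $\Delta=\Delta(\si)$ with $\nu^2\ll\Delta\ll1$ such that, with probability tending to one, $y\in\caW_L(1)$ as long as $S\le S_\delta-\Delta$. On this event no bond has reached $b$ so far. Also $X\in D$ while $S\in[S_\delta-2\Delta,S_\delta-\Delta]$, because $D$ is a neighbourhood of $\caW$.

Next we determine the exit from $D$. Fix $z\in\R$, and follow the chain until its length is $\ell(q_\si)+z\si^2/2g(q_\si)$. This corresponds to $S=S_\delta+O(\nu^2)$. The preceding results hold for every choice of $S(\si)$ with $S-S_\delta\to0$, and hence uniformly for $|S-S_\delta|\le2\Delta$.

Let $s_0$ be the first time with $S\ge S_\delta-2\Delta$ at which $X$ is within $\nu^3$ of the current minimum $\tilde x^0$. Let $s_{n+1}$ be the first such time after $s_n+t_3$, and let $\zeta$ be the first exit from $D$ after $s_0$. There are at most $1/(\hat\ve t_3)=\e{O(1/\nu^2)}$ cycles to consider, so we may discard events of negligible probability in each of them. By the last claim of Lemma \ref{lem:compare}, we can thus assume that the wait for $s_0$ is at most $t_1$, and that $s_{n+1}\wedge\zeta\le s_n+t_3+t_1$. Here we use that the minimum moves only by $O(\hat\ve t_1)\ll\nu^3$ in time $t_1$.

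Up to a negligible event, an exit during $(s_n+t_3,s_n+t_3+t_1]$ is preceded by a visit to the current ball $A$ during $[s_n+t_3-t_1,s_n+t_3]$. By Proposition \ref{prop:rate}, applied at the first such visit, it has conditional probability $O(\bar kt_2)=o(\bar kt_3)$. Furthermore, at time $s_n$ the parameter $S$ differs from $S^{(n)}=S_\delta-2\Delta+n\hat\ve t_3$ by $O(t_1/t_3)\ll\nu^2$. This changes the rates only by a factor $1+o(1)$. Given the past up to $s_n<\zeta$, the probability of leaving through $\Gamma_i$ before $s_{n+1}$ is therefore
\[
t_3\big(k_i(S^{(n)})+o(\bar k(S^{(n)}))\big),
\]
uniformly in $n$. These numbers tend to zero. By \eqref{ki}, $k_i/\bar k=\pi_i(\rho(q_\si))+o(1)$ for $i\ge1$, and their sum over $i$ and $n$ is
\[
\frac{1+o(1)}\ve\int_{\ell(q_\si)-2\Delta\delta}^{\ell(q_\si)+z\si^2/2g(q_\si)}k(q_L)\,\dd L=(1+o(1))\,\frac{\si^2k(q_\si)}{2\ve g(q_\si)}\,\e z\to\e z .
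\]
To evaluate the integral we used $\dd h_L/\dd L=-g(q_L)$ and $\Delta\gg\nu^2$, and that $g$ and the prefactor of $k$ vary only by factors $1+o(1)$ on this interval. It follows that
\begin{equation}\label{exit}
\Prob\Big\{X_\zeta\in\Gamma_i,\ \frac{2g(q_\si)}{\si^2}\big(L^\zeta-\ell(q_\si)\big)\le z\Big\}=\pi_i(\rho(q_\si))\big(1-\exp\{-\e z\}\big)+o(1)
\end{equation}
for $i\ge1$, where $L^\zeta$ is the length of the chain at the exit.

We now show that an exit through $\Gamma_i$ breaks the bond $i$. By (D3), with probability tending to one, $X$ goes on to a compact subset of the interior of $\caT_i$ within a bounded time. By (D1) and (B1), no bond has reached $b$ up to then.

If $\delta_\infty=0$, we now have $u_j\le-(1+\eta_2)$ for $j\ne i$ and $S=-(N-2)+o(1)$. The constant $\eta_2>0$ can be chosen to depend only on $N$, since $V$ does. Apply Lemma \ref{lem:after} with $d=(1+\eta_2)\delta$ and a fixed $\theta\in(1/(1+\eta_2),1)$. This is allowed because $\hat\ve\to0$, and we have $d^3/\si^2\to\infty$. So with probability tending to one, $J=i$ and the break occurs within an unscaled time $C/\delta$.

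If $\delta_\infty>0$, put $q=r+\delta_\infty$ and return to the original variables. On $\caT_i$ we have $y_j\le p(q)$ for $j\ne i$ and $y_i\ge q$, so $U'(y_l)\le U'(q)$ for all $l$. On a face $y_j=p(q)$, the velocity $-(KU'(y))_j$ is thus non-positive, and $\caT_i$ is invariant under the flow. The orbit is bounded, because its energy decreases. It approaches the set of equilibria in $\caT_i$ other than $x^i$, since it has passed through $\caK_i^+$, where $V<\hat h$. At such an equilibrium, $y_i=q'>q$ and $y_j=p(q')$ with $\ell(q')=\ell(q)$. Hence $q'>q_*>b$ and $p(q')\le p(q_*)$. The chain follows the orbit. So within a bounded time it reaches a state with
\begin{equation}\label{state}
y_i>b,\qquad y_j\le r-\tfrac12(r-p(q_*))\quad(j\ne i),
\end{equation}
and $y_i>r>\max_{j\ne i}y_j$ on the way. Again $J=i$.

In both cases $0\le L_\tau-L^\zeta\le C\ve/\delta$. This is $o(\si^2/g(q_\si))$, because $\ve\delta/\si^2=\hat\ve/\nu^2\to0$. Part (3) now follows from \eqref{exit}.

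For part (4), take $c_*<2h(b)$. Along subsequences, one of the parts (1)--(3) then applies. In parts (1) and (2), and in part (3) with $\delta_\infty=0$, we applied Lemma \ref{lem:after} at a time $t_0\le\tau$ with $\tau-t_0\le C/d\le C\si^{-2/3}$. We used one of two fixed values of $\theta$, and the failure probability was arbitrarily small. So Lemma \ref{lem:after}(1) gives the claim if $3c_*$ is less than the two corresponding constants $c$.

If $\delta_\infty>0$, take $\theta=\frac12$ and $d=\min(d_0,\frac12(r-p(q_*)))$. We have $2h(q_\si)\le c_*+o(1)$, so $Nr-\ell(q_\si)\le d/4$ provided $c_*$ is small enough. Lemma \ref{lem:after}(1) then applies at the time when \eqref{state} is reached, and the claim follows.
\end{proof}

We close with two comments. First, a diagonal argument based on Theorem \ref{main} shows that the law of $J_\nu$ tends to the point mass at $N$ as $\nu\to0$, and to $(\pi_i(1))_i$ as $\nu\to\infty$. The single equation \eqref{limit} thus describes the whole crossover from a break at the pulled end to a break that favours the middle. Second, the assumption $N\ge3$ is not a technical one. For $N=2$ we have $\ell'(r+)=0$, and \eqref{limit} is linear in $u_2-u_1$ and does not explode. That case is the pitchfork bifurcation studied in \cite{ABH}.

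\end{document}
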